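\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\begin{document}
\title{Optimal topological gaps in sparsely modulated Moir\'e superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a triangular Moir\'e superlattice with hopping $J$ can be made a Floquet Chern insulator with any Chern number $C\neq0$ by modulating an arbitrarily small fraction $\rho$ of its sites. No tilt is needed, and the frequency and amplitude of the modulation do not depend on $\rho$ or $C$. The gap is of order $J\min\{\sqrt{\rho/|C|},1/|C|\}$. We prove that at high frequency no on-site drive exceeds this order. At every frequency, a topological gap $\Delta$ requires a driven site in each disc of radius $108J/\Delta$ lattice constants.
\end{abstract}
\maketitle

{\em Introduction.}---Twisting or mismatching two atomic layers produces a Moir\'e superlattice (MS) whose period can reach tens of nanometers. In semiconductor heterobilayers, the top valence miniband is described by one orbital per site of a triangular lattice \cite{Wu}. These sites are far enough apart that one may think of controlling their energies individually, which makes MSs candidates for quantum emulation.

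Periodic modulation of site energies is a standard source of artificial gauge fields \cite{Kolovsky,Aidelsburger,Miyake}. Shang {\em et al.} \cite{Shang} carried the method over to MSs. By tilting and modulating the whole lattice, they obtained a time-averaged Haldane-like model with $C=\pm1$. Local drives can also place flux in chosen plaquettes \cite{Wang}, tune single bonds \cite{Nixon}, or synthesize hopping Hamiltonians \cite{Kum}. Since fast control is costly, one would like to know how few modulated sites suffice. Dilute adatoms are predicted to make graphene topological \cite{Qiao,Weeks}, and networks of long links have topological gaps on the scale of the inverse link length \cite{Pasek,Shi,Zhang}. In the other direction, sum rules bound a topological gap by the density of filled states \cite{Onishi,Prudencio}. To our knowledge, no earlier work bounds the gap by the number of driven sites or finds the best gap for a given number.

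In this paper, we determine the order of that best gap. Let $\Delta_{\max}$ be the supremum of the gaps with Chern number $C\ne0$, over all on-site potentials of frequency $\omega$ that vary in time on at most a fraction $\rho$ of the sites. With
\begin{equation}
\mu=\min\big\{\sqrt{\rho/|C|},\,1/|C|\big\},
\end{equation}
we prove that, for $\omega/J$ above an absolute constant,
\begin{equation}\label{main}
cJ\mu\le\Delta_{\max}\le c'J\mu\left[1+\frac{\ln(1/\mu)}{\ln(\omega/J)}\right].
\end{equation}
Throughout, $c,c',\dots$ denote positive absolute constants, and $c$ may change from line to line. The two sides match once $\omega/J$ exceeds any fixed positive power of $1/\mu$. For fixed $C$ we show that the bracket can be dropped. The lower bound is a construction, analyzed at finite frequency. The upper bound allows all waveforms, amplitudes and supercells.

{\em Scheme, geometry and model.}---We set $\hbar$ and the MS lattice constant to one and consider
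\begin{equation}
H(t)=H_0+\sum_jV_j(t)\,|j\rangle\langle j|.
\end{equation}
Here $H_0$ has amplitude $-J$ between nearest neighbors of the triangular lattice, and its band is $[-6J,3J]$. The $V_j$ are real and bounded, have period $2\pi/\omega$, and repeat in space with an arbitrary supercell. A site is {\em driven} if $V_j$ depends on time, and {\em addressed} if $V_j\not\equiv0$. The fractions of such sites are $\rho\le\rho_a$.

Near a quasienergy $\varepsilon$, the spectrum is that of $\mathcal K=-i\partial_t+H(t)-\varepsilon$ acting on time-periodic states. We speak of a gap $\Delta$ if $\mathcal K$ has no spectrum in $(-\Delta/2,\Delta/2)$. With $\bar V_j$ the time average of $V_j$, each site carries the modes
\begin{equation}
\varphi_{jm}(t)=e^{im\omega t-i\int^t(V_j-\bar V_j)dt'},\qquad m\in\mathbb Z.
\end{equation}
In this basis $\mathcal K=\mathcal D+h$, where $\mathcal D$ is diagonal with entries $d_{jm}=\bar V_j+m\omega-\varepsilon$. Between neighbors, $h$ equals $-J$ times the time average of $\varphi_{im}^*\varphi_{jm'}$. Each site has six neighbors, so
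\begin{equation}\label{hb}
\|h\|\le6J,\qquad\|[h,f]\|\le6J
\end{equation}
for every complex function $f$ of position with Lipschitz constant one. Between undriven sites, $h$ is real and conserves $m$.

Our basic operation is the exact elimination of a block. For a Hermitian Bloch operator with an invertible block $E$, put $S=A-BE^{-1}B^\dag$. Then
\begin{equation}
M=\begin{pmatrix}A&B\\B^\dag&E\end{pmatrix}=U^\dag(S\oplus E)U,\quad
U=\begin{pmatrix}1&0\\E^{-1}B^\dag&1\end{pmatrix}.
\end{equation}
Hence $M$ is invertible exactly when $S$ is, and
\begin{equation}\label{schur}
\begin{split}
\|S^{-1}\|&\le\|M^{-1}\|\\
&\le\|E^{-1}\|+(1+\|E^{-1}B^\dag\|^2)\|S^{-1}\|.
\end{split}
\end{equation}
For finite Bloch matrices, let $C(M)$ be the Chern number of the negative bands. Deforming $U$ to the identity gives $C(M)=C(S)+C(E)$. The last term vanishes if $E$ consists of disconnected finite clusters.

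Now choose a periodic set of ``low'' modes, finite in each supercell, that contains all modes with $|d_{jm}|\le6J$. The remaining ``high'' block is invertible by Eq.~(\ref{hb}). Eliminating it leaves a finite Bloch matrix $K_{\rm eff}$, and we define $C=C(K_{\rm eff})$. Enlarging the low set does not change $C$, because the added block stays invertible as $h$ is scaled to zero. For a large low set, $K_{\rm eff}$ approaches the truncated Floquet matrix, whose Chern number is the net number of chiral edge modes in the gap \cite{Rudner}. Scaling $h$ to zero also shows that
\begin{equation}\label{twelve}
C\ne0\quad\Longrightarrow\quad\Delta\le12J.
\end{equation}

{\bf Result 1.} {\em There are absolute constants $b,c_1,c_2$ with the following property. For all integers $C\neq0$ and $n\ge|C|$, and every $\omega\ge c_1J$, some potential with a $bn\times bn$ supercell has a gap $\Delta\ge c_2J/n$ with invariant $C$. Each supercell has $4|C|$ driven sites, modulated sinusoidally with amplitude $\omega$, and $\rho_a\le2|C|/n$.}

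The choice $n=\lceil2/\mu\rceil$ gives the lower bound in Eq.~(\ref{main}). To prove Result 1, we raise a sparse network of sites to an energy near $\varepsilon$ and leave all other sites at $V_j=0$. One mode per network site is taken as low, and $H_N$ denotes the restriction of $\mathcal K$ to these modes. We first analyze $H_N$, measuring site energies from $\varepsilon$. The network has three building blocks.

(i) A {\em wire} is a path with $2l$ interior sites of zero energy and amplitudes $t_1,\dots,t_{2l+1}$. Eliminating the interior sites in pairs produces no on-site terms and leaves the single bond
\begin{equation}\label{wire}
t_{\rm eff}=(-1)^l\,\frac{t_1t_3\cdots t_{2l+1}}{t_2^*t_4^*\cdots t_{2l}^*}.
\end{equation}
A bare wire gives $(-1)^{l+1}J$, so its length modulo four selects the sign. If all $t_i=\pm J$, the interior levels are $2J\cos[\pi j/(2l+1)]$, and the columns of $E^{-1}B^\dag$ have entries $0,\pm1$ on disjoint sublattices. Therefore
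\begin{equation}\label{wirenorm}
\|E^{-1}\|\le(2l+1)/2J,\qquad\|E^{-1}B^\dag\|^2\le l.
\end{equation}

(ii) A {\em gyrator} consists of three consecutive interior sites of a wire, with
\begin{equation}
V-\varepsilon=\omega\cos\omega t,\quad\omega,\quad\pm\omega\sin\omega t.
\end{equation}
This is the nonreciprocal phase shifter of Ref.~\cite{Fang}, built from photon-assisted tunneling. Its low modes are $e^{-i\sin\omega t}$, $e^{-i\omega t}$ and $e^{\pm i\cos\omega t}$, all with $d=0$. The four adjoining bonds are multiplied by $\mathcal J_0$, $\mathcal J_1$, $\pm i\mathcal J_1$ and $\mathcal J_0$, where the Bessel functions have argument one. These magnitudes cancel in Eq.~(\ref{wire}), so $t_{\rm eff}$ is multiplied by exactly $\pm i$.

(iii) A {\em crossing} lets two wires pass each other within the plane, in the spirit of the planarizing gadgets used for determinants \cite{Datta}. It has twelve sites $q_\nu,s_\nu,w_\nu$, $\nu\in\mathbb Z_4$, with energies $J$, $J/2$ and $-2J$, respectively. Bonds $+J$ join $q_\nu s_\nu$, $s_\nu q_{\nu+1}$, $s_\nu w_\nu$ and $w_\nu w_{\nu+1}$, and one external lead is attached to each $q_\nu$. The graph is planar and all its vertices have degree three.

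To evaluate the crossing, diagonalize the rotation $\nu\to\nu+1$, whose eigenvalues are $z=1,i,-1,-i$. In units of $J$ the $w$ level is $W=-2+z+z^*$, and the $(s,w)$ block has determinant $W/2-1\ne0$. Eliminating this block leaves on the $q$ sites
\begin{equation}
1-\frac{|1+z|^2W}{W/2-1}=1,-1,1,-1=z^2.
\end{equation}
This is precisely a pair of independent bonds $q_1q_3$ and $q_2q_4$, with no on-site energy.

With these blocks we emulate the star-lattice model of Yao and Kivelson \cite{Yao}. Its cell has two triangles $a_{1,2,3}$ and $b_{1,2,3}$, and its Bloch matrix is
\begin{equation}\label{star}
H_\star=J\begin{pmatrix}\tau\Omega&\Phi\\\Phi^\dag&\tau\Omega\end{pmatrix},\quad\Phi={\rm diag}(e^{ik_1},e^{ik_2},1).
\end{equation}
Here $\Omega$ is Hermitian with zero diagonal and $\Omega_{12}=\Omega_{23}=\Omega_{31}=i$. At $\tau=1$ the model is gapped at zero energy and $|C(H_\star)|=1$ (see the Supplemental Material, Sec.~A). Applying the same gauge transformation to both triangles turns their bonds into $J,J,-iJ$, so two gyrators per cell suffice. Reversing the gyrators conjugates the model and selects the sign of $C$.

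We divide the supercell into $n\times n$ tiles of $b\times b$ sites. A {\em node tile} holds one cell of $H_\star$, with leads from $a_1,a_2,b_1,b_2$ to its east, north, west and south sides. A {\em crossing tile} holds block (iii), with leads from $q_1,\dots,q_4$ to the same sides. In both, every internal bond is replaced by a wire that reproduces it through Eq.~(\ref{wire}), and every lead has an even number of sites. Such tiles can be drawn on the triangular lattice without unwanted bonds, for one fixed even $b$ (Sec.~B).

The tiles $(\alpha,\alpha)$ with $1\le\alpha\le|C|$ are node tiles. The tiles $(\alpha,\beta)$ with $\alpha\ne\beta$ and $\alpha,\beta\le|C|$ are crossing tiles. Straight wires complete the first $|C|$ rows and columns, and the remaining tiles are empty. This gives the stated numbers of driven and addressed sites.

We now eliminate in two steps. First we remove the internal wires and the $s,w$ sites of all crossing tiles. These form identical finite clusters, so the norms in Eq.~(\ref{schur}) are bounded independently of $n$ and $C$. Each node tile is then joined to its own periodic images by disjoint wires, each having an even number of sites, at most $cn$. Second, we remove these wires, which by Eq.~(\ref{wirenorm}) costs a factor of order $n$.

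What remains is an operator $H_2$ on the node tiles. It is a direct sum of $|C|$ copies of one fixed Bloch matrix, up to signs of the intercell bonds, which only shift $k_1$ or $k_2$ by $\pi$. Eliminating the wires of that matrix gives $H_\star$. Thus $C(H_2)=C$ and $\|H_2^{-1}\|\le1/(\gamma J)$ with an absolute $\gamma>0$.

Neither step touches the node tiles. Consequently, for every periodic Hermitian perturbation $\delta_1$ supported on them with $\|\delta_1\|\le\gamma J/2$,
\begin{equation}\label{net}
\|(H_N-\delta_1)^{-1}\|\le c_3n/J,\qquad C(H_N-\delta_1)=C.
\end{equation}
The tolerance on $\delta_1$ does not shrink with the gap. This is why a fixed frequency suffices.

To restore the high modes, take $\omega\ge24J$ and let $\varepsilon$ be a positive half-odd-integer multiple of $\omega$. All high modes then have $|d|\ge\omega/2$, so their block obeys $\|\mathcal K_{HH}^{-1}\|\le4/\omega$. We have
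\begin{equation}
K_{\rm eff}=H_N-\delta,\qquad\delta=h_{LH}\mathcal K_{HH}^{-1}h_{HL}.
\end{equation}
If $Q$ projects on the node tiles, then $\|Q\delta Q\|\le144J^2/\omega$. This is at most $\gamma J/2$ for $\omega\ge c_1J$.

Outside the node tiles, $h$ conserves $m$. A low mode there couples only to other low modes and to background modes with $m=0$, for which $d=-\varepsilon$. Let $\Pi_0$ project on the latter. The identity $\mathcal K_{HH}^{-1}=(1-\mathcal K_{HH}^{-1}h_{HH})\mathcal D_H^{-1}$ gives $\|\mathcal K_{HH}^{-1}\Pi_0\|\le2/\varepsilon$, whence
\begin{equation}
\|\delta-Q\delta Q\|\le144J^2/\varepsilon.
\end{equation}
We choose the static offset $\varepsilon\ge288c_3nJ$. Equation~(\ref{net}) then yields $\|K_{\rm eff}^{-1}\|\le2c_3n/J$ and $C(K_{\rm eff})=C$. Finally, Eq.~(\ref{schur}) gives $\|\mathcal K^{-1}\|\le cn/J$, which proves Result 1.

We may take $c_1>32$. Then all modes have $|d|>6J$ at quasienergy $\varepsilon-\omega/4$, and the invariant vanishes there. The Floquet bands between $\varepsilon-\omega/4$ and $\varepsilon$ therefore carry total Chern number $C$.

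{\em Bounding topological quantities.}---We next show that other potentials cannot do substantially better.

{\bf Result 2.} {\em Suppose that $\mathcal K$ has a gap $\Delta$ with $C\ne0$.}

{\em (a) For every $\omega$, each disc of radius $108J/\Delta$ contains a driven site. In particular, $\Delta\le cJ\sqrt\rho$.}

{\em (b) For $\omega\ge24J$,}
\begin{equation}\label{bb}
|C|\Delta^2\le c\,p^2\rho J^2,\qquad p=\left\lceil\frac{\ln(48J/\Delta)}{\ln(\omega/12J)}\right\rceil.
\end{equation}

{\em (c) For $\omega\ge24J$, $|C|\Delta\le cJ$ and $\Delta\le cJ\rho_a$.}

The upper bound in Eq.~(\ref{main}) is trivial when $\Delta\le J\mu$. Otherwise $p\le c[1+\ln(1/\mu)/\ln(\omega/J)]$, and it follows from (b) and (c). For fixed $C$, Result 1 with (a) and (c) shows that the best gap is of order $J\min\{\sqrt\rho,\rho_a\}$ at every $\omega\ge c_1J$. Thus the amount of static patterning in our scheme is also optimal in order.

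Parts (a) and (b) rest on a local count.

{\bf Lemma.} {\em Let $K$ be periodic and Hermitian, with finitely many modes per site and hopping range at most $p$. Suppose that $\|K^{-1}\|\le1/g$, and that $\|[K,f]\|\le v$ for all $f$ as in Eq.~(\ref{hb}). Restrict $K$ to a disc $\mathcal B$ of radius $4v/g+p$. If deleting $N$ modes from this restriction leaves a real matrix, then $|C(K)|\le N$.}

Let $X,Y$ be the coordinates relative to the center of $\mathcal B$, and let $r^2=X^2+Y^2$. We may take the center off the lattice sites, since other discs follow by a limit. Consider the spectral localizer
\begin{equation}
L=K'\sigma_z+\kappa(X\sigma_x+Y\sigma_y).
\end{equation}
Loring and Schulz-Baldes \cite{Loring} proved the following. If $K'$ is the restriction of $K$ to a concentric disc, $\kappa>0$ is small enough, and the disc is large enough for that $\kappa$, then $L$ is invertible and $\frac12|{\rm Sig}\,L|=|C(K)|$. Here ${\rm Sig}$ is the number of positive minus the number of negative eigenvalues. The radius needed in that work, and in its local refinement \cite{Cerjan}, grows as $g^{-2}$. We need it to grow as $g^{-1}$.

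Take $a\ge4v/g$, $\kappa=g/a$ and $f=\max(0,1-r/a)$. Let $K'$ be any Hermitian matrix that obeys the same commutator bound as $K$ and satisfies $K'f=Kf$. Then
\begin{equation}
\begin{split}
g\|\psi\|&\le\|Kf\psi\|+g\|(1-f)\psi\|\\
&\le\|K'\psi\|+(v/a)\|\psi\|+\kappa\|r\psi\|.
\end{split}
\end{equation}
The cross terms in $L^2$ are commutators with $X\pm iY$, so
\begin{equation}\label{loc}
\begin{split}
L^2&\ge K'^2+\kappa^2r^2-\kappa v\\
&\ge\tfrac12(g-v/a)^2-gv/a\ge g^2/32.
\end{split}
\end{equation}

Start from a small $\kappa$ and a very large disc, and raise $\kappa$ to $g^2/4v$. Then turn off linearly the couplings across the boundary of $\mathcal B$. The commutator bound survives, because each intermediate matrix is a convex combination of $K'$ and $\Sigma K'\Sigma$, where $\Sigma=1$ inside $\mathcal B$ and $-1$ outside. By Eq.~(\ref{loc}), the signature never changes.

Outside $\mathcal B$ we have $\kappa^2r^2-\kappa v\ge3g^2/4$. There $K'$ can be scaled to zero with $L$ invertible, so the outer part has zero signature. The localizer of $\mathcal B$ alone thus has $|{\rm Sig}\,L|=2|C(K)|$. By eigenvalue interlacing, deleting $N$ modes, that is, $2N$ rows and columns, changes the signature by at most $2N$. For a real $K'$ we have $\sigma_yL^*\sigma_y=-L$, with $*$ denoting complex conjugation, and the signature is zero. This proves the Lemma.

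For (a), take as low all modes with $|d|\le6J+144J^2/\Delta$, and let $K$ be the restriction of $\mathcal K$ to them. Then $\|K-K_{\rm eff}\|\le\Delta/4$, while $\|K_{\rm eff}^{-1}\|\le2/\Delta$ by Eq.~(\ref{schur}). So $C(K)=C$, and the Lemma applies with $g=\Delta/4$, $v=6J$ and range one. By Eq.~(\ref{twelve}), its radius is $96J/\Delta+1\le108J/\Delta$. A disc without driven sites would give $N=0$ and hence $C=0$. Averaged over its center, a disc of radius $R$ contains $2\pi\rho R^2/\sqrt3$ driven sites. This number must be at least one, which gives $\Delta\le cJ\sqrt\rho$.

For (b), take as low the single mode of each site with $d\in[-\omega/2,\omega/2)$, and let $\Pi$ project on these modes. Extend $\mathcal D_H^{-1}$ by zero on the low modes. Since $\|\mathcal D_H^{-1}h\|\le x=12J/\omega\le1/2$,
\begin{equation}\label{series}
K_{\rm eff}=\Pi\mathcal D\Pi+\sum_{q\ge0}(-1)^q\,\Pi h(\mathcal D_H^{-1}h)^q\Pi.
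\end{equation}
Let $K$ keep only the terms with $q<p$. The error is at most $12Jx^p\le\Delta/4$, so again $C(K)=C$ and we may take $g=\Delta/4$. The range of $K$ is at most $p$. The Leibniz rule allows $v=6J\sum_q(q+1)2^{-q}=24J$. As $p\le48J/\Delta$, the radius in the Lemma is at most $432J/\Delta$.

Each matrix element of $K$ is a sum over paths of at most $p$ hops. It is real if its starting site lies more than $p$ hops from every driven site. Deleting all sites within $p$ hops of a driven site, at most $3p^2+3p+1\le7p^2$ for each, therefore leaves a real matrix. Averaging the Lemma over the center gives
\begin{equation}
|C|\le\frac{14\pi}{\sqrt3}\,p^2\rho\left(\frac{432J}{\Delta}\right)^2,
\end{equation}
which is Eq.~(\ref{bb}). Part (c) follows by applying the sum rule of Refs.~\cite{Onishi,Prudencio} to $K_{\rm eff}$ (Sec.~C).

{\em Conclusion.}---A modulated MS needs neither a tilt nor a drive on every site to be topological. Four driven sites per supercell and per unit of Chern number suffice, at a frequency that stays fixed as they are diluted. For $C=\pm1$, a gap $\Delta\ll J$ requires a driven fraction of order $(\Delta/J)^2$ and an addressed fraction of order $\Delta/J$, and one design attains both. These results concern the spectrum of the noninteracting one-orbital model. We have not computed the constants of the construction, nor treated the loading of the bands or heating. We also do not know whether the logarithm in Eq.~(\ref{main}) is needed when $|C|$ grows at fixed frequency.

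\section*{Supplemental Material}

{\em A. The star lattice.}---Set $J=1$ and $F=1+e^{ik_1}+e^{ik_2}$. Exchanging the block columns in Eq.~(\ref{star}) gives $\det H_\star=-\det(1-G)$ with $G=\tau^2\Phi\Omega\Phi^\dag\Omega$. We have $\det\Omega=0$, and all entries of ${\rm adj}\,\Omega$ equal $-1$. Hence $\det G=0$, ${\rm tr}\,G=\tau^2(|F|^2-3)$ and ${\rm tr\,adj}\,G=\tau^4|F|^2$. The expansion $\det(1-G)=1-{\rm tr}\,G+{\rm tr\,adj}\,G-\det G$ yields
\begin{equation}
-\det H_\star=(1-3\tau^2)^2+\tau^2(1-\tau^2)(9-|F|^2).
\end{equation}

For $0\le\tau\le1$, this vanishes only at $k_1=k_2=0$, $\tau=1/\sqrt3$, where its Hessian in $(k_1,k_2,\tau)$ is definite. The levels of $\Omega$ are $0,\pm\sqrt3$, so the kernel at that point is two dimensional. Eliminating the other four levels leaves a matrix $e_0+\mathbf e\cdot\boldsymbol\sigma$ that vanishes at the point, and $e_0^2-|\mathbf e|^2$ has a definite Hessian there. The Hessian is negative, as one sees along a direction in which $e_0$ is stationary. So the Jacobian of $\mathbf e$ is nonsingular, and the point is a Berry monopole of unit charge. At $\tau=0$ the model consists of dimers and is trivial. Therefore $|C(H_\star)|=1$ at $\tau=1$.

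{\em B. Drawing the tiles.}---Both tile graphs are planar, have degree three, and have their leads on the outer face in the required cyclic order. Draw their edges as polygonal lines along lattice directions, turning by $60^\circ$ at corners and meeting at $120^\circ$ at vertices. Magnify the drawing by a large integer. Two sites flanking a corner or a vertex are then $\sqrt3$ apart, and unrelated parts are far apart. The only nearest-neighbor bonds among the selected sites are thus those of the drawing.

A straight stretch of $\ell\ge2$ bonds can be replaced by one step at $+60^\circ$, then $\ell-1$ steps in the original direction, then one step at $-60^\circ$. This adds one to the length and creates no extra bond. Up to three such detours per edge set all lengths modulo four as desired. The magnification also leaves room for the gyrators and their neighboring wire sites inside the node tile.

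We end the leads at the middle of the tile sides, aligned with the straight wires, and keep everything else away from the boundary. Only two graphs are involved, so a single even $b$ serves for all $n$ and $C$.

{\em C. Proof of Result 2(c).}---Use $K_{\rm eff}$ from Eq.~(\ref{series}), with Bloch phases defined by the site positions. For $\alpha=x,y$, Eq.~(\ref{hb}) and the bound $\|\partial_\alpha^2h\|\le6J$ give
\begin{equation}
\|\partial_\alpha^2K_{\rm eff}\|\le6J\sum_q(q+1)^22^{-q}=72J.
\end{equation}
Label the negative bands by $u$ and the positive bands by $u'$, so that $E_{u'}-E_u\ge\Delta$. The Kubo formula gives
\begin{equation}
\begin{split}
|C|&\le\int\frac{d^2k}{2\pi}\sum_{\alpha,u,u'}\frac{|\langle u'|\partial_\alpha K_{\rm eff}|u\rangle|^2}{(E_{u'}-E_u)^2}\\
&\le\int\frac{d^2k}{4\pi\Delta}\sum_{\alpha,u}\langle u|\partial_\alpha^2K_{\rm eff}|u\rangle.
\end{split}
\end{equation}
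The second line uses second-order perturbation theory and $\int d^2k\,\partial_\alpha^2\sum_uE_u=0$. Let $\eta$ be the fraction of negative bands. Applying the same estimate to $-K_{\rm eff}$, we obtain
\begin{equation}\label{sum}
|C|\Delta\le\frac{288\pi}{\sqrt3}\,J\min(\eta,1-\eta),
\end{equation}
which proves the first inequality.

For the second, suppose first that some replica $H_0+m\omega-\varepsilon$ of the bare band meets $(-\Delta/4,\Delta/4)$. By Eq.~(\ref{twelve}), a portion of it of width at least $\Delta/4$ lies in $(-\Delta/2,\Delta/2)$. The density of states of the triangular lattice exceeds $c/J$ throughout its band, so this portion holds at least $c\Delta/J$ states per site.

If that number exceeded $\rho_a$, then at some supercell momentum these states would outnumber the addressed sites. A nonzero combination $\psi$ of them would vanish on all addressed sites and would not feel $V$. It would satisfy $\|\mathcal K\psi\|<\frac12\Delta\|\psi\|$, contradicting the gap. Hence $\Delta\le cJ\rho_a$.

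If no replica meets that interval, consider the sites that are neither addressed nor adjacent to an addressed site. They make up a fraction of at least $1-7\rho_a$, and their low modes do not couple to high modes. On these modes the quadratic form of $K_{\rm eff}$ is that of a single replica, which is definite. Thus $\min(\eta,1-\eta)\le7\rho_a$, and Eq.~(\ref{sum}) again gives $\Delta\le cJ\rho_a$.

\end{document}
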